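\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The analytic torsion of a cone over a sphere: a short proof]{The analytic torsion of a cone over a sphere:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Hartmann and Spreafico for the analytic torsion of the cones over $S^1$, $S^2$ and $S^3$. The argument works in every dimension, and also yields their formula for the cone over any odd dimensional sphere.
\end{abstract}

\maketitle

\section{Introduction}
\label{s0}

Cones over spheres are the first test for any version of the Cheeger--M\"uller theorem that allows a boundary or a conical point. Their torsion is known, but the computations are long. The purpose of this note is to shorten them.

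Let $C=C_\alpha S^n_{l\sin\alpha}$ be the cone of angle $0<\alpha\le\pi/2$ and length $l>0$ over the $n$-sphere, and let $\Delta^{(q)}$ be its Laplacian on $q$-forms with absolute boundary conditions. Following Ray and Singer \cite{RS}, set
\[
\log T(C)=t'(0),\qquad t(s)=\frac12\sum_{q=1}^{n+1}(-1)^qq\,\zeta(s,\Delta^{(q)}),
\]
where $\zeta(s,\Delta^{(q)})$ is the zeta function of the positive eigenvalues.

Hartmann and Spreafico \cite{HS1} computed $T(C)$ for $n\le3$ (for $n\le 2$ see also \cite{HMS,Ver}) and conjectured a formula for all odd $n$. They proved the conjecture in \cite{HS2}. For cones over general closed manifolds see \cite{Ver,HS2,MV,HS3}. In these works the uniform expansions of the Bessel functions to order $n$ are inserted into Spreafico's theory of zeta functions of double sequences. The result contains a sum of residues. This sum is then evaluated term by term \cite{HS1}, or by combinatorial identities \cite{Har}, or it is identified with the anomaly term of Br\"uning and Ma \cite{BM}, as in \cite{HS2,MV}.

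Our strategy is to sum over the form degree \emph{first}. The multiplicities of the coexact eigenforms of the sphere, taken with alternating signs, are the residues of one rational function. The sum over the degree is therefore a Cauchy integral, and in this form it is visibly bounded as the angular momentum grows. Whatever $n$ is, we then need only the first correction to the leading behaviour of $zI'_\mu(z)/I_\mu(z)$. A Riccati equation supplies this correction, and the boundary term becomes one elementary integral. We use neither the uniform Bessel expansions, nor the theory of double sequences, nor the anomaly formula.

Several ingredients are borrowed. The separation of variables is Cheeger's \cite{Che}, and its arrangement in subcomplexes is due to Lesch (see \cite[Section 3]{Ver}). Contour integrals for Bessel zeta functions are used in \cite{DK,Spr}. The comparison of two boundary conditions through the Dirichlet to Neumann map is the idea of \cite{BFK} (see \cite{KL} for Robin conditions), and the Riccati equation for this map is classical \cite{LU}. The cancellation in the alternating sum is of the kind discovered by Patodi \cite{Pat}. The step that we have not found in the literature is the Cauchy integral in the form degree, equation \eqref{cauchy}.

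The following is Theorem 1 of \cite{HS1}. We prove it in Section \ref{s4}, and treat higher dimensions in Section \ref{s5}.

\begin{theo}\label{t1}
Put $a=\sin\alpha$ and $\nu=1/a$. Then
\begin{align*}
\log T(C_\alpha S^1_{la})&=\frac12\log(\pi l^2a)+\frac a2,\\
\log T(C_\alpha S^2_{la})&=\frac12\log\frac{4\pi l^3a^2}{3}-\frac12f(\nu)+\frac{a^2}4,\\
\log T(C_\alpha S^3_{la})&=\frac12\log\frac{\pi^2l^4a^3}{2}+\frac{3a}4-\frac{a^3}{12}.
\end{align*}
In each line the first term is $\frac12\log\Vol(C)$. Here $f(\nu)=F(0,\nu)-\log\frac{\nu^2}{\pi}$, where $F$ is the analytic continuation in $s$ of
\[
F(s,\nu)=\sum_{k=1}^\infty(2k+1)\,\mu_k^{-2s}\log\frac{2\mu_k+1}{2\mu_k-1},\qquad \mu_k=\sqrt{\nu^2k(k+1)+\tfrac14}.
\]
\end{theo}

This is the definition of $f$ used in the proof in \cite{HS1}. The power series for $f$ displayed after it in the arXiv version has a misprinted sign; see Appendix \ref{appA}.

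\section{Geometric setup}
\label{s1}

Away from its tip, $C$ is $(0,l]\times S^n_a$ with metric $dr^2+r^2g$, where $(S^n_a,g)$ is the round sphere of radius $a$. Thus $\Vol(C)=l^{n+1}a^n\Vol(S^n)/(n+1)$. As in Cheeger's $L^2$ Hodge theory \cite{Che}, the absolute Laplacian is $d^*d+dd^*$, where $d$ has its maximal domain in $L^2$. Its eigenvalues are proportional to $l^{-2}$. From now on $t(s)$ refers to $l=1$, so that in general
\begin{equation}\label{scale}
\log T(C)=t'(0)+2t(0)\log l .
\end{equation}

We need the spectrum of the section (\cite{IT}; in this form \cite[(34), (37)]{DK}). For $0\le q\le n-1$ put
\[
\beta_q=\frac{n-1}2-q,\qquad P(\beta)=\prod_{q=0}^{n-1}(\beta-\beta_q).
\]
Throughout, $x$ runs over the numbers $k+\frac{n-1}2$, $k=1,2,\dots$. The eigenvalues of the Laplacian on coexact $q$-forms of $S^n_a$, and their multiplicities, are
\begin{equation}\label{mult}
\lambda=\nu^2(x^2-\beta_q^2),\qquad m_q(x)=\frac{2xP(x)}{(x^2-\beta_q^2)\,q!\,(n-1-q)!}.
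\end{equation}
The involution $q\mapsto n-1-q$ preserves $\lambda$ and $m_q(x)$ and changes the sign of $\beta_q$.

\section{The spectrum of the Laplacian on forms}
\label{s2}

Let $z_\mu(s)=\sum\kappa^{-2s}$, summed over the positive zeros $\kappa$ of $J_\mu$. Given $x$ and $q$, put $\beta=\beta_q$ and $\mu=\sqrt{\lambda+\beta^2}$, and note that $\mu\ge x\ge1$. Let $z_{\mu,\beta}(s)$ be the same sum over the positive zeros of $\kappa J'_\mu(\kappa)-\beta J_\mu(\kappa)$.

\begin{lem}\label{spec}
For $\Re s$ large,
\[
2t(s)=-z_{\frac{n+1}2}(s)-(-1)^nz_{\frac{n-1}2}(s)-\sum_x\sum_{q=0}^{n-1}(-1)^qm_q(x)\bigl(z_{\mu,\beta}(s)-z_\mu(s)\bigr).
\]
\end{lem}

\begin{proof}
Choose an orthonormal basis of coexact eigenforms $\varphi$ of the section. By the Hodge decomposition of the section, the $L^2$ forms on $C$ are an orthogonal sum of blocks. Each $\varphi$ gives the block spanned, over functions of $r$, by $\varphi$, $dr\wedge\varphi$, $d\varphi$ and $dr\wedge d\varphi$. Each of the two harmonic forms $h$ gives the block spanned by $h$ and $dr\wedge h$. The projections on the blocks preserve test forms and commute with the formal adjoint of $d$. Hence they commute with $d$ and $d^*$.

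The block of a $q$-form $\varphi$ is a complex in degrees $q$, $q+1$, $q+2$. In degree $q$, with $\omega=\psi(r)\varphi$, we have
\[
\|\omega\|^2=\int_0^1|\psi|^2r^{2\beta+1}dr,\qquad \|d\omega\|^2=\int_0^1\bigl(|\psi'|^2+\lambda r^{-2}|\psi|^2\bigr)r^{2\beta+1}dr .
\]
So the Laplacian is a Bessel operator with the natural condition $\psi'(1)=0$. The eigenfunctions are $r^{-\beta}J_\mu(\kappa r)$, since the second solution is not in $L^2$. The zeta function is therefore $z_{\mu,\beta}$.

The Hodge star turns the operator in degree $q+2$ into the same Bessel operator with $-\beta$ in place of $\beta$ and with the condition $\psi(1)=0$. Its zeta function is $z_\mu$. As in any complex, the positive spectrum in the middle degree is the union of the two others. The block thus contributes to $2t(s)$ the amount
\[
(-1)^q\bigl(q\,z_{\mu,\beta}-(q+1)(z_{\mu,\beta}+z_\mu)+(q+2)z_\mu\bigr)=-(-1)^q(z_{\mu,\beta}-z_\mu).
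\]

The two harmonic blocks lie in degrees $0,1$ and $n,n+1$. They carry, respectively, the Neumann and the Dirichlet spectrum of radial functions. The solutions of finite energy are $r^{-\beta_0}J_{\beta_0}(\kappa r)$, with derivative $-\kappa r^{-\beta_0}J_{\beta_0+1}(\kappa r)$. This gives the first two terms.
\end{proof}

\section{Zeta determinants and the Dirichlet to Neumann function}
\label{s3}

For $c>0$ and $h$ holomorphic on the half plane $\Re w\ge-c$, define
\[
\M_s[h]=\frac1{2\pi i}\int_{-c-i\infty}^{-c+i\infty}(-w)^{-s-1}h(w)\,dw,
\]
with the principal branch of the power. We say that $h$ \emph{decays} if $h(w)=O(|w|^{-1/2})$ at infinity in this half plane. In that case $\M_s[h]$ is holomorphic for $\Re s>-\frac12$, and it does not change when $c$ is decreased.

\begin{lem}\label{mellin}
{\rm(i)} If $h$ decays, then $\M_0[h]=h(0)$. If also $h(0)=0$, then
\[
\frac{d}{ds}\M_s[h]\Big|_{s=0}=-\int_0^\infty h(w)\frac{dw}w .
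\]
{\rm(ii)} Let $h(w)={\rm const}+\sum_j\epsilon_j\log(1+w/b_j)$, where the $\epsilon_j$ are bounded, $b_j>c$, and $\sum_j1/b_j<\infty$. Then $\sum_j\epsilon_jb_j^{-s}=-s\M_s[h]$ for $\Re s>1$.
\end{lem}

\begin{proof}
(i) The first claim is Cauchy's formula. If $h(0)=0$ and $-\frac12<\Re s<1$, folding the line onto the positive axis gives $\M_s[h]=-\frac{\sin\pi s}\pi\int_0^\infty w^{-s-1}h(w)\,dw$.

(ii) Constants contribute zero. We may integrate term by term, because $|\log(1+w/b)|\le|w|/(b-c)$ on the line. Integrating by parts and closing the contour on the left,
\[
-s\M_s[\log(1+w/b)]=\frac1{2\pi i}\int_{-c-i\infty}^{-c+i\infty}\frac{(-w)^{-s}}{b+w}\,dw=b^{-s}.\qedhere
\]
\end{proof}

We apply this twice, using two classical facts \cite[Chapters VII and XV]{Wat}. First, for fixed $\mu$, both $I_\mu(z)$ and $I'_\mu(z)$ equal $e^z(2\pi z)^{-1/2}(1+O(1/z))$ as $z\to\infty$ in $|\arg z|\le\pi/3$. Second, the functions $z^{-\mu}I_\mu(z)$ and, for $\mu>|\beta|$, $z^{-\mu}(zI'_\mu(z)-\beta I_\mu(z))$ are constant multiples of $\prod(1+z^2/\kappa^2)$, where $\kappa$ runs over the zeros that define $z_\mu$ and $z_{\mu,\beta}$ respectively. Logarithms are taken real for $w\ge0$.

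The first application recovers the well known values at zero of $z_\mu$. The function
\[
h(w)=\log\frac{\sqrt{2\pi}\,(1+w)^{\frac\mu2-\frac14}\,w^{-\frac\mu2}I_\mu(\sqrt w)}{2\sinh(\sqrt w)/\sqrt w}
\]
decays, and $z_\mu(s)+\frac\mu2-\frac14-\pi^{-2s}\zeta_R(2s)=-s\M_s[h]$. Since $\zeta_R(0)=-\frac12$ and $\zeta_R'(0)=-\frac12\log2\pi$, we get
\begin{equation}\label{zmu}
z_\mu(0)=-\frac\mu2-\frac14,\qquad z'_\mu(0)=-\log2-h(0)=\log\frac{2^\mu\Gamma(\mu+1)}{\sqrt{2\pi}}.
\end{equation}

For the second application, take $\lambda$, $\beta$, $\mu$ as in Section \ref{s2} and put
\[
y(w)=\frac{\sqrt w\,I'_\mu(\sqrt w)}{I_\mu(\sqrt w)},\qquad E(x,\beta,w)=\log\frac{y(w)-\beta}{\sqrt{\lambda+w}}.
\]
Here $y-\beta$ is the Dirichlet to Neumann function of the block. The function $E$ decays, and
\begin{equation}\label{block}
z_{\mu,\beta}(s)-z_\mu(s)=\tfrac12\lambda^{-s}-s\M_s[E],\qquad E(x,\beta,0)=-\artanh\frac\beta\mu .
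\end{equation}

We now let $\beta$ be a complex variable, keeping $\lambda=\nu^2(x^2-\beta^2)$ and $\mu=\sqrt{\lambda+\beta^2}$. Write
\[
\beta=xu,\qquad w=x^2\omega,\qquad R(u,\omega)=\sqrt{\nu^2-(\nu^2-1)u^2+\omega},\qquad Y=\sqrt{\mu^2+w}=xR,
\]
and consider the region $\Omega=\{|u|\le\frac14,\ \Re\omega\ge-\frac12\}$. On $\Omega$ we have $\Re R^2\ge\frac7{16}\nu^2$ and $|R^2-\omega|\le\frac{17}{16}\nu^2$. Consequently
\begin{equation}\label{bounds}
|R|\ge\tfrac12\ge2|u|,\qquad|\omega|\le4|R|^2,\qquad\Re R\ge|R|/\sqrt2 .
\end{equation}
The next lemma is the only uniform estimate that we need.

\begin{lem}\label{ric}
For $x\ge48$, the function $E$ extends holomorphically to $\Omega$, and uniformly there
\[
E=E_0+\frac{E_1}x+O\Bigl(\frac1{x^2|R|^2}\Bigr),\qquad E_0=-\artanh\frac uR,\qquad E_1=-\frac{\omega}{2R^2(R-u)}.
\]
\end{lem}

\begin{proof}
We have $y=\mu+2w\Phi'/\Phi$, where $\Phi(w)=2^\mu\Gamma(\mu+1)w^{-\mu/2}I_\mu(\sqrt w)$ is entire in $w$, holomorphic in $u$, and satisfies $\Phi(0)=1$. Bessel's equation becomes the Riccati equation $2wy'=Y^2-y^2$, with $y(0)=\mu$. Put $\tau=w/Y^2$ and define $V$ by
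\[
y=Y-\frac\tau2+\frac VY .
\]
Then $V(0)=0$. Since $2wY'=\tau Y$ and $w\tau'=\tau-\tau^2$, the equation reads
\[
2wV'=Y\Bigl(\tau-\frac54\tau^2\Bigr)-\Bigl(2Y-2\tau+\frac VY\Bigr)V .
\]
By \eqref{bounds}, $|Y|\ge24$ and $|\tau|\le4$, so $|\tau-\frac54\tau^2|\le24$.

We claim that $|V|<24$ on $\Omega$. Otherwise, fix $u$ and follow a segment from $w=0$ to the first point where $|V|=24$. At that point
\[
0\le\Re\frac{2wV'}V\le|Y|-\sqrt2\,|Y|+8+1<0,
\]
which is absurd. In particular $y$ has no pole, so $\Phi\neq0$ and $y$ is holomorphic on $\Omega$.

Finally, $\lambda+w=(Y-\beta)(Y+\beta)$ gives
\[
E=-\artanh\frac\beta Y+\log(1+\eta),\qquad\eta=\frac{-\tau/2+V/Y}{Y-\beta},\qquad|\eta|\le\frac6{|Y|}\le\frac14 .
\]
This formula is the required extension, and $\log(1+\eta)=E_1/x+O(|Y|^{-2})$.
\end{proof}

\section{The analytic torsion}
\label{s4}

Define
\[
G_x(w)=\sum_{q=0}^{n-1}(-1)^qm_q(x)E(x,\beta_q,w),\qquad Z(s)=\sum_x\sum_{q=0}^{n-1}\frac{(-1)^qm_q(x)}{(x^2-\beta_q^2)^{s}},
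\]
\[
H(s)=\sum_x\M_s[G_x],\qquad K(s)=\sum_xG_x(0)\,x^{-2s}.
\]
By Lemma \ref{spec} and \eqref{block}, for $\Re s$ large,
\begin{equation}\label{tors}
2t(s)=-z_{\frac{n+1}2}(s)-(-1)^nz_{\frac{n-1}2}(s)-\tfrac12\nu^{-2s}Z(s)+sH(s).
\end{equation}
We first find $H(0)$ for every $n$, and then specialize. The symbol $[u^j]$ denotes the coefficient of $u^j$ in the Taylor series at $u=0$.

\subsection{Part I: the boundary term}

\begin{prop}\label{main}
The functions $H$ and $K$ continue meromorphically to $\Re s>-\frac12$ and are regular at $s=0$. Moreover $H(0)=K(0)+2A_n$, where
\[
A_n=\frac12\,[u^n]\,\frac{-\log(1-v)}{1-u^2},\qquad v=\frac{au}{\sqrt{1-(1-a^2)u^2}} .
\]
\end{prop}

\begin{proof}
Since $P'(\beta_q)=(-1)^qq!\,(n-1-q)!$, equation \eqref{mult} says that $(-1)^qm_q(x)$ is the residue of
\[
\frac{2xP(x)}{(x^2-\beta^2)P(\beta)}
\]
at $\beta=\beta_q$. For large $x$ the circle $|\beta|=x/4$ encloses all the $\beta_q$. By Lemma \ref{ric} and the residue theorem,
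\begin{equation}\label{cauchy}
G_x(x^2\omega)=\frac1{2\pi i}\oint_{|u|=1/4}\frac{P(x)}{P(xu)}\,\frac{2E(x,xu,x^2\omega)}{1-u^2}\,du .
\end{equation}
The $\beta_q$ sum to zero, so $P(x)/P(xu)=u^{-n}(1+O(x^{-2}))$ on this circle. By \eqref{bounds}, $E_0$, $E_1$ and $R^{-2}$ are all $O((1+|\omega|)^{-1/2})$. Hence, uniformly for $\Re\omega\ge-\frac12$,
\[
G_x(x^2\omega)=g_0(\omega)+\frac{g_1(\omega)}x+O\bigl(x^{-2}(1+|\omega|)^{-1/2}\bigr),\qquad g_i=[u^{n-1}]\frac{2E_i}{1-u^2}.
\]
The functions $g_0$ and $g_1$ decay, and $g_1(0)=0$.

Compute $\M_s[G_x]$ with $c=x^2/2$ and substitute $w=x^2\omega$. This gives
\[
\M_s[G_x]=x^{-2s}\bigl(\M_s[g_0]+x^{-1}\M_s[g_1]+\rho_x(s)\bigr),
\]
where $\rho_x$ is holomorphic for $\Re s>-\frac12$ and is $O(x^{-2})$ locally uniformly in $s$. For the finitely many small $x$, we take this identity as the definition of $\rho_x$. At $s=0$ it reads $G_x(0)=g_0(0)+\rho_x(0)$. With the Hurwitz zeta function $\xi(s)=\sum_xx^{-s}$, we obtain
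\begin{align}
H(s)&=\M_s[g_0]\,\xi(2s)+\M_s[g_1]\,\xi(2s+1)+\sum_xx^{-2s}\rho_x(s),\notag\\
K(s)&=g_0(0)\,\xi(2s)+\sum_xx^{-2s}\rho_x(0).\label{K}
\end{align}
The remaining series converge for $\Re s>-\frac12$, so these formulas give the continuations. Now $\xi(2s+1)=\frac1{2s}+O(1)$ and $\M_0[g_1]=0$. By Lemma \ref{mellin}(i), both functions are regular at zero and
\[
H(0)-K(0)=-\frac12\int_0^\infty g_1(\omega)\frac{d\omega}\omega=[u^{n-1}]\,\frac1{1-u^2}\int_0^\infty\frac{d\omega}{2R^2(R-u)} .
\]
Since $d\omega=2R\,dR$ and $u/R(u,0)=v$, the last integral equals
\[
\int_{R(u,0)}^\infty\frac{dR}{R(R-u)}=-\frac1u\log(1-v).\qedhere
\]
\end{proof}

From $-\log(1-v)=au+\frac{a^2}2u^2+\bigl(\frac a2-\frac{a^3}6\bigr)u^3+\cdots$ we read off
\begin{equation}\label{A}
A_1=\frac a2,\qquad A_2=\frac{a^2}4,\qquad A_3=\frac{3a}4-\frac{a^3}{12}.
\end{equation}

\subsection{Part II: proof of Theorem \ref{t1}}

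\emph{Odd $n$.} The involution $q\mapsto n-1-q$ and \eqref{block} give $G_x(0)=0$, so $K=0$. We claim that, for $n=1$ and $n=3$,
\begin{equation}\label{Z}
Z(0)=-n,\qquad Z'(0)=-2\log\Vol(S^n).
\end{equation}
For $n=1$ this follows from $Z(s)=2\zeta_R(2s)$. For $n=3$,
\[
Z(s)=\sum_{x\ge2}\bigl(2x^2(x^2-1)^{-s}-2(x^2-1)x^{-2s}\bigr).
\]
Replace $2(x^2-1)^{-s}$ by $(x-1)^{-2s}+(x+1)^{-2s}$. This adds
\[
\sum_{x\geq2} x^2\bigl((x-1)^{-s}-(x+1)^{-s}\bigr)^2=s^2\sum_{x\ge2}x^{-2s}\bigl(4+O(x^{-2})\bigr),
\]
whose continuation is $O(s^2)$ at zero. After the replacement, the coefficient of $j^{-2s}$ is $(j+1)^2+(j-1)^2-2(j^2-1)=4$, except for $j=2$, where it is $3$. So $Z(s)=4\zeta_R(2s)-2^{-2s}+O(s^2)$. Thus $Z(0)=-3$ and $Z'(0)=-2\log(2\pi^2)$, as claimed.

Inserting \eqref{zmu}, \eqref{Z} and Proposition \ref{main} in \eqref{tors}, we find
\[
2t(0)=\frac{n+1}2,\qquad2t'(0)=-\log(n+1)-n\log\nu+\log\Vol(S^n)+2A_n .
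\]
By \eqref{scale},
\begin{equation}\label{odd}
\log T(C)=\tfrac12\log\Vol(C)+A_n .
\end{equation}
With \eqref{A}, this proves the first and the third formula.

\emph{Even $n$.} Now the involution gives $Z=0$. Again $2t(0)=\frac{n+1}2$, and the same substitutions yield
\begin{equation}\label{even}
\log T(C)=\frac12\log\frac{2\pi\,l^{n+1}}{2^n\Gamma(\frac{n+1}2)\Gamma(\frac{n+3}2)}+\frac12K(0)+A_n .
\end{equation}
For $n=2$ we have $x=k+\frac12$, $\beta_q=\pm\frac12$, $m_q(x)=2k+1$ and $\mu=\mu_k$. Therefore
\[
G_x(0)=-(2k+1)\log\frac{2\mu_k+1}{2\mu_k-1}.
\]
This sequence is bounded, and $\mu_k^{-2s}=(\nu x)^{-2s}(1+s\,O(x^{-2}))$ locally uniformly in $s$. It follows that $F(s,\nu)+\nu^{-2s}K(s)$ is holomorphic for $\Re s>-\frac12$ and vanishes at zero. So $K(0)=-F(0,\nu)$, and \eqref{even} becomes
\[
\log T(C)=\frac12\log\frac{4l^3}3-\frac12F(0,\nu)+\frac{a^2}4 .
\]
Since $F(0,\nu)=f(\nu)+\log(\nu^2/\pi)$, this is the second formula. \qed

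\section{The higher dimensional cases}
\label{s5}

Equation \eqref{even} holds for every even $n$. For odd $n$, the dimension was restricted only in \eqref{Z}. The torsion of the closed sphere $S^n_b$ of radius $b$ is given by $\log T(S^n_b)=-Z(0)\log b-\frac12Z'(0)$. So \eqref{Z} is the known statement that $T(S^n_b)=\Vol(S^n_b)$ for odd $n$ \cite{WY,MS}. Quoting it, we recover the formula conjectured in \cite{HS1} and proved in \cite{HS2,Har}.

\begin{theo}\label{t2}
For $n=2p-1$ we have $\log T(C)=\frac12\log\Vol(C)+B(a)$, where
\[
B(a)=\frac{(2p-1)!}{4^p(p-1)!}\sum_{j=0}^{p-1}c_j\sum_{h=0}^j\binom jh\frac{(-1)^ha^{2(p-j+h)-1}}{2(p-j+h)-1},\qquad c_j=\frac{2^{p-j}}{j!\,(2p-2j-1)!!}.
\]
\end{theo}

\begin{proof}
By \eqref{odd} we must show that $A_n=B$. Both are polynomials in $a$ that vanish at $a=0$, so it suffices to compare $(aA_n')'$ with $(aB')'$.

For odd $n$, only the odd part $\artanh v$ of $-\log(1-v)$ contributes to $A_n$. We have $a\,\partial_a\artanh v=v$ and $\partial_av=u(1-u^2)(1-(1-a^2)u^2)^{-3/2}$. Hence
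\[
(aA_n')'=\frac12\,[u^{2p-2}]\bigl(1-(1-a^2)u^2\bigr)^{-3/2}=\frac{(2p-1)!!}{2^p(p-1)!}\,(1-a^2)^{p-1}.
\]
On the other side,
\[
aB'=\frac{(2p-1)!}{4^p(p-1)!}\sum_{j=0}^{p-1}c_j\,a^{2p-2j-1}(1-a^2)^j .
\]
Because $2(j+1)c_{j+1}=(2p-2j-1)c_j$, the derivative of the sum telescopes to $c_{p-1}(1-a^2)^{p-1}$. As $c_{p-1}=2/(p-1)!$, the two results agree.
\end{proof}

\appendix

\section{The function $f$}
\label{appA}

For $n=2$ we have $g_0(0)=-2a$ and $\xi(0)=-1$. So \eqref{K} gives the convergent series
\[
F(0,\nu)=-2a+\sum_{k=1}^\infty\Bigl((2k+1)\log\frac{2\mu_k+1}{2\mu_k-1}-2a\Bigr).
\]
For $\nu=1$, Stirling's formula gives $F(0,1)=-\log2\pi$. Thus $f(1)=-\log2$, and the three dimensional ball has $\log T=\frac12\log\Vol+\frac12\log2+\frac14$.

To obtain the power series of \cite{HS1}, replace $\mu_k^{-2s}$ by $(k(k+1))^{-s}$ in the definition of $F$. As in Part II, this does not change the value at $s=0$. Then expand
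\[
\log\frac{2\mu_k+1}{2\mu_k-1}=\sum_{i,j\ge0}\frac{4^{-i-j}}{2i+1}\binom{-i-\frac12}j\bigl(\nu^2k(k+1)\bigr)^{-i-j-\frac12}.
\]
After multiplication by $2k+1$, the terms with $i+j\ge1$ are absolutely summable over $i,j,k$, uniformly for $s$ near $0$. The term $i=j=0$ gives $\nu^{-1}\zeta(s+\frac12,\Delta^{(0)}_{S^2})$, which is regular at $s=0$. Therefore
\[
f(\nu)=-\log\frac{\nu^2}\pi+\sum_{i,j\ge0}\frac{4^{-i-j}}{2i+1}\binom{-i-\frac12}j\frac{\zeta(i+j+\frac12,\Delta^{(0)}_{S^2})}{\nu^{2i+2j+1}} .
\]
This is the series at the end of Section 5 of the arXiv version of \cite{HS1}, except that the logarithm is printed there with a plus sign. The minus sign is forced by the definition of $f$, and it is the one for which Theorem \ref{t1} holds.

\begin{thebibliography}{99}

\bibitem{BM} J. Br\"uning and X. Ma, \emph{An anomaly formula for Ray--Singer metrics on manifolds with boundary}, Geom. Funct. Anal. 16 (2006) 767--837.

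\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Mayer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. 107 (1992) 34--65.

\bibitem{Che} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. 18 (1983) 575--657.

\bibitem{DK} J. S. Dowker and K. Kirsten, \emph{Spinors and forms on generalised cones}, arXiv:hep-th/9608189.

\bibitem{Har} L. Hartmann, \emph{The boundary term from the analytic torsion of a cone over a $m$-dimensional sphere}, arXiv:1301.4565.

\bibitem{HS1} L. Hartmann and M. Spreafico, \emph{The analytic torsion of a cone over a sphere}, J. Math. Pures Appl. 93 (2010) 408--435; arXiv:0902.3887.

\bibitem{HS2} L. Hartmann and M. Spreafico, \emph{The analytic torsion of the cone over an odd dimensional manifold}, J. Geom. Phys. 61 (2011) 624--657; arXiv:1001.4755.

\bibitem{HS3} L. Hartmann and M. Spreafico, \emph{The analytic torsion of the finite metric cone over a compact manifold}, arXiv:1308.5455.

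\bibitem{IT} A. Ikeda and Y. Taniguchi, \emph{Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\mathbb C)$}, Osaka J. Math. 15 (1978) 515--546.

\bibitem{KL} K. Kirsten and Y. Lee, \emph{The BFK type gluing formula of zeta-determinants for the Robin boundary condition}, arXiv:2306.17572.

\bibitem{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989) 1097--1112.

\bibitem{HMS} T. de Melo, L. Hartmann and M. Spreafico, \emph{The analytic torsion of a disc}, Ann. Global Anal. Geom. 42 (2012) 29--59; see also arXiv:0811.3196.

\bibitem{MS} T. de Melo and M. Spreafico, \emph{Reidemeister torsion and analytic torsion of spheres}, J. Homotopy Relat. Struct. 4 (2009) 181--185.

\bibitem{MV} W. M\"uller and B. Vertman, \emph{The metric anomaly of analytic torsion on manifolds with conical singularities}, arXiv:1004.2067.

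\bibitem{Pat} V. K. Patodi, \emph{Curvature and the eigenforms of the Laplace operator}, J. Differential Geom. 5 (1971) 233--249.

\bibitem{RS} D. B. Ray and I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7 (1971) 145--210.

\bibitem{Spr} M. Spreafico, \emph{Zeta function and regularized determinant on a disc and on a cone}, J. Geom. Phys. 54 (2005) 355--371.

\bibitem{Ver} B. Vertman, \emph{Analytic torsion of a bounded generalized cone}, Comm. Math. Phys. 290 (2009) 813--860; arXiv:0808.0449.

\bibitem{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{WY} L. Weng and Y. You, \emph{Analytic torsions of spheres}, Internat. J. Math. 7 (1996) 109--125.

\end{thebibliography}

\end{document}
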